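# A kinetic Ising model study of confinement with arbitrary surface interactions: The bulk relaxation rate as a sharp lower bound

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

Water in the core of a small reverse micelle can show a reorientation component faster than that of bulk water. Biswas and Bagchi reproduced this in a Glauber–Ising chain with oppositely fixed ends, which they solved for up to five spins. Here we allow any length, any temperature and an arbitrary field at every site, so that Glauber's equations no longer close. We prove that *every* relaxation rate of such a chain exceeds the slowest bulk rate $1-\gamma$, where $\gamma=\tanh(2J/k_BT)$. We also find the sharp size dependence. Over all choices of fields, the smallest rate of $n$ mobile spins is $1-\gamma+\pi^2\gamma/2n^2+O(n^{-3})$. For a field-free core in a strongly perturbed shell, the same formula gives the slowest rate, with $n$ replaced by the size of the core. As a consequence, the slowest rate of a long chain in a Gaussian random field of any strength tends exactly to that of the pure chain. The lower bounds in terms of $n$ also hold for continuous orientations.

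## I. INTRODUCTION

A confining surface pins the molecules next to it and exerts a position dependent field on those further inside. Both slower and faster reorientation have been reported for water in reverse micelles. The experiments discussed in Ref. 1, for example, give a core time constant of 1.5 ps, against 2.7 ps in the bulk. One would like to know which of these effects depend on the details of the surface.

Biswas and Bagchi [1] represented the surface by two opposite frozen spins at the ends of Glauber's chain [2]. From analytical solutions for up to five spins and numerical ones for longer chains, they found a decay component faster than the bulk. They attributed it to destructive interference between the two surfaces. The study was later extended to rotating spins and atomistic simulations [3]. Exact results are also available for rings [4] and for open and semi-open chains [5,6]. These exact results rest on the closure of Glauber's equations, which a field in the interior destroys.

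Much less is known in the presence of fields. Random fields have been studied by real space renormalization at low temperature [7]. Rigorous work shows that one dimensional systems have a positive slowest rate [8,9], and gives field independent estimates in terms of the cut-width [10] or the susceptibility [11]. None of these determines the optimal constant. The recent local-to-global bound (Theorem 1 of Ref. 12 and the work cited there) gives a rate of at least $1-2\tanh K$ for the chain, where $K=J/k_BT$. This is empty once $\tanh K\ge 1/2$.

Here we obtain the optimal bound at all temperatures. Let $\Lambda$ be the slowest relaxation rate and $\gamma=\tanh 2K$. For arbitrary fields, and couplings of magnitude at most $K$, we prove

$$\Lambda\ge 1-\gamma. \tag{1}$$

More precisely, fix $h_0\in(0,\infty]$. Let $m$ be the largest number of consecutive sites whose fields are smaller than $h_0$ in magnitude. Then

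$$\Lambda\ge 1-\gamma\cos\frac{\pi}{m+\ell}, \tag{2}$$

where the constant $\ell$ depends only on $K$ and $h_0$. Taking $h_0=\infty$ makes $m$ the length of the chain. We show that both bounds are sharp, the second up to the value of $\ell$. To our knowledge neither has been obtained before.

The proof adds one spin at a time, as in the martingale method of Lu and Yau [13]. It estimates the cost of reversing that spin, an idea related to the transport flows of Chen *et al.* [14]. The new ingredient is a two-component recursion that loses nothing at the bulk rate.

## II. THE MODEL

We take $n$ mobile spins $\sigma_i=\pm1$ with equilibrium distribution

$$\mu(\sigma)\propto\exp\Big(\sum_{i=1}^{n-1}K_i\sigma_i\sigma_{i+1}+\sum_{i=1}^nh_i\sigma_i\Big),\qquad |K_i|\le K. \tag{3}$$

Here $K>0$, and the $h_i$ are arbitrary real numbers. Frozen end spins are included in $h_1$ and $h_n$. The model of Ref. 1 has $N=n+2$ spins in all, with $K_i=K$, $h_1=K$, $h_n=-K$ and no other field.

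Spin $i$ flips with the heat-bath rate

$$w_i=\tfrac12\big[1-\sigma_i\tanh(K_{i-1}\sigma_{i-1}+K_i\sigma_{i+1}+h_i)\big], \tag{4}$$

where $K_0=K_n=0$. This reduces to the rate of Ref. 1, with $\alpha=1$.

Let $E_if$ be the equilibrium average of an observable $f$ over $\sigma_i$, with the other spins fixed. The generator is $\mathcal L=\sum_i(E_i-1)$, and the slowest rate (the spectral gap) is

$$\Lambda=\inf_f\frac{D(f)}{\operatorname{Var}f},\qquad D(f)=\operatorname{Cov}(f,-\mathcal Lf)=\sum_i\big\langle(f-E_if)^2\big\rangle. \tag{5}$$

Every normalized equilibrium autocorrelation function is at most $e^{-\Lambda t}$.

By the bulk we mean, as in Ref. 1, the field-free chain with coupling $K$ and periodic boundary condition. Its slowest mode is the total polarization, which decays as $e^{-(1-\gamma)t}$ [2,4].

## III. THEORETICAL DEVELOPMENT

Reversing the sign convention of individual spins changes neither $\Lambda$ nor $|h_i|$, so we may take $K_i\ge0$. By continuity we may take $K_i>0$. We fix a trial rate $\lambda\in(0,1)$ and put $g=1-\lambda$.

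### A. Conductance of the terminal spin

The *$k$-chain* consists of spins $1,\dots,k$, with their couplings and fields, and with an arbitrary extra field on $\sigma_k$. In this chain, let $\pi_s$ be the probability that $\sigma_k=s$. Put $v=\pi_+\pi_-$ and $f_s=\langle f\mid\sigma_k=s\rangle$.

We call a pair of positive numbers $(c_+,c_-)$ *admissible at site $k$* if, for every extra field and every $f$,

$$D(f)-\lambda\sum_s\pi_s\operatorname{Var}(f\mid\sigma_k=s)\ \ge\ \frac{(f_+-f_-)^2}{1/v+1/\bar c},\qquad \bar c=\sum_s\pi_sc_s. \tag{6}$$

Every pair is admissible at site 1, where the left side equals $v(f_+-f_-)^2$. Decreasing $c_+$ or $c_-$ preserves admissibility.

Subtracting $\lambda v(f_+-f_-)^2$ from Eq. 6 and using the law of total variance gives

$$D(f)-\lambda\operatorname{Var}f\ \ge\ \kappa\,v\,(f_+-f_-)^2,\qquad \kappa=\frac{g\bar c-\lambda v}{\bar c+v}. \tag{7}$$

Since $v\le1/4$, we have $\kappa>0$ whenever

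$$g\min(c_+,c_-)>\lambda/4. \tag{8}$$

Thus $\Lambda\ge\lambda$ follows if some pair admissible at site $n$ satisfies Eq. 8.

### B. Addition of one spin

Let $(c_+,c_-)$ be admissible at site $k$ and satisfy Eq. 8. In the $(k+1)$-chain, fixing $\sigma_{k+1}=s$ leaves a $k$-chain with extra field $sK_k$. The distribution of $\sigma_k$ is then $P_s(\sigma_k)\propto\exp[(H_k+sK_k)\sigma_k]$, where

$$H_1=h_1,\qquad H_{k+1}=h_{k+1}+\operatorname{artanh}(\tanh K_k\tanh H_k). \tag{9}$$

It does not depend on the extra field at site $k+1$. Define

$$p=P_+(-1),\qquad q=P_-(+1),\qquad \delta=1-p-q>0.$$

The values of $v$ and $\bar c$ in the two conditioned chains are

$$v_+=p(1-p),\quad v_-=q(1-q),\quad \bar c_+=(1-p)c_++pc_-,\quad \bar c_-=qc_++(1-q)c_-.$$

Let $\kappa_s>0$ be the corresponding values of $\kappa$. In the rest of this subsection, $\pi_s$ and $f_s$ refer to $\sigma_{k+1}$.

Introduce the following functions of $\sigma_k$:

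$$\varphi_s=\langle f\mid\sigma_k,\sigma_{k+1}=s\rangle,\qquad \psi=\langle E_{k+1}f\mid\sigma_k,\sigma_{k+1}=s\rangle.$$

The function $\psi$ is the same for both $s$. This is because $E_{k+1}f$ depends only on the first $k$ spins, and $\sigma_1,\dots,\sigma_{k-1}$ are independent of $\sigma_{k+1}$ given $\sigma_k$. We write $\partial\psi=\psi(+1)-\psi(-1)$, and $P_s\psi$ for the average of $\psi$ under $P_s$.

Applying Eq. 7 to the two conditioned chains gives

$$\sum_{i\le k}\langle(f-E_if)^2\rangle-\lambda\sum_s\pi_s\operatorname{Var}(f\mid\sigma_{k+1}=s)\ \ge\ \sum_s\pi_s\kappa_sv_s(\partial\varphi_s)^2. \tag{10}$$

For the new spin, Jensen's inequality conditional on $(\sigma_k,\sigma_{k+1})$ gives

$$\langle(f-E_{k+1}f)^2\rangle\ \ge\ \sum_s\pi_s\big[(f_s-P_s\psi)^2+v_s(\partial\varphi_s-\partial\psi)^2\big]. \tag{11}$$

We add Eqs. 10 and 11 and use

$$\kappa_s(\partial\varphi_s)^2+(\partial\varphi_s-\partial\psi)^2\ge\frac{\kappa_s}{1+\kappa_s}(\partial\psi)^2,\qquad P_+\psi-P_-\psi=\delta\,\partial\psi.$$

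The left side of Eq. 6 for the $(k+1)$-chain is then at least

$$\pi_+(f_+-P_+\psi)^2+\Big(\sum_s\pi_sc_s'\Big)(P_+\psi-P_-\psi)^2+\pi_-(P_-\psi-f_-)^2, \tag{12}$$

where

$$c_s'=\frac{v_s}{\delta^2}\,\frac{\kappa_s}{1+\kappa_s}=\frac{v_s}{\delta^2}\;\frac{g\bar c_s-\lambda v_s}{(1+g)\bar c_s+gv_s}. \tag{13}$$

Expression 12 describes three conductances in series. By the Cauchy–Schwarz inequality it is at least

$$(f_+-f_-)^2\Big/\Big(\frac1{\pi_+}+\frac1{\pi_-}+\frac1{\sum_s\pi_sc'_s}\Big).$$

Since $1/\pi_++1/\pi_-=1/v$, *the pair $(c_+',c_-')$ is admissible at site $k+1$.*

### C. Solution at the bulk rate

We now choose $\lambda=1-\gamma$ and try $c_+=c_-=c_*$, where

$$c_*=\frac1{e^{4K}-1}.$$

Then $g=\gamma=1/(1+2c_*)$, $\lambda=2c_*\gamma$ and $1+g=2(1+c_*)\gamma$. In particular Eq. 8 holds.

We need two identities. The relations $(1-p)(1-q)=e^{4K_k}pq$ and $(1-p)(1-q)-pq=\delta$ give $v_+v_-/\delta^2=1/(4\sinh^22K_k)$. Since $c_*(1+c_*)=1/(4\sinh^22K)$, we have

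$$c_*(1+c_*)\,\delta^2=r\,v_+v_-,\qquad r=\frac{\sinh^22K_k}{\sinh^22K}\le1. \tag{14}$$

Direct expansion gives the second identity,

$$1-2v_+-2v_--\delta^2=(p-q)^2. \tag{15}$$

Substituting in Eq. 13, we find

$$\frac{c_*}{c_s'}=\frac{\delta^2+2rv_{-s}}{1-2v_s}=1-A_s,\qquad A_s=\frac{(p-q)^2+2(1-r)v_{-s}}{1-2v_s}\ \ge 0. \tag{16}$$

Hence $c'_s\ge c_*$, whatever the fields. By induction $(c_*,c_*)$ is admissible at every site. **This proves Eq. 1.**

## IV. LONG CHAIN ANALYSIS

To prove Eq. 2 we follow the recursion at a rate slightly above the bulk value, $\lambda=1-\gamma+\varepsilon$. Constants in this section depend only on $K$ unless stated otherwise.

### A. Local form of the recursion

Put $u=\tanh K$. We describe the step $k\to k+1$ by

$$\tau=\tanh H_k,\qquad b=u-\tanh K_k,\qquad \eta=\tau^2+b.$$

We describe the pair by $x_s=c_*/c_s-1$, and write $x_\pm=z\pm y$. Increasing $x_s$ preserves admissibility. By Eq. 14, the recursion reads

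$$1+x_s'=\frac{(1+g)\,r\,v_{-s}\,\bar c_s/(1+c_*)+gc_*\delta^2}{g\bar c_s-\lambda v_s}. \tag{17}$$

With $u_k=u-b$, the coefficients are determined by

$$p=\frac{(1-\tau)(1-u_k)}{2(1+\tau u_k)},\qquad q=\frac{(1+\tau)(1-u_k)}{2(1-\tau u_k)},\qquad r=\frac{u_k^2(1-u^2)^2}{u^2(1-u_k^2)^2}.$$

These are smooth on the closed rectangle $|\tau|\le1$, $0\le b\le u$. At $z=y=\varepsilon=0$ the denominator in Eq. 17 is at least $\gamma c_*/2$. So there is a fixed neighborhood of $z=y=\varepsilon=0$ in which Eq. 8 holds and $x'_s$ is smooth, with derivatives bounded uniformly over the rectangle. We work inside this neighborhood.

At its center, $x'_s=-A_s$. There is a constant $a>0$ such that

$$A_s\ge a\eta. \tag{18}$$

To see this, note that $|p-q|\ge(1-u^2)|\tau|$ and $1-r\ge b$. If $|\tau|\le1/2$, then $v_\pm$ are bounded below, and Eq. 16 gives the claim. If $|\tau|>1/2$, then $\eta\le5\tau^2$, and the term $(p-q)^2$ suffices.

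### B. The field-free step

For $y=\tau=b=0$ we have $\delta=u$ and $v_\pm=(1-u^2)/4$. Both components equal a common value $c$ and obey a scalar map $z'=\Phi(z)$, which depends on $\varepsilon$. In the variable $\xi=u[(1+g)c/v_++g]$, Eq. 13 becomes

$$\xi'=\frac{2g}{\gamma}-\frac1\xi. \tag{19}$$

At $\varepsilon=0$, the fixed point $z=0$ corresponds to $\xi=1$, and therefore $\Phi'(0)=1$.

For $g=\gamma\cos\theta$, Eq. 19 has the solution

$$\xi_j=\frac{\sin(j+1)\theta}{\sin j\theta}=\cos\theta+\sin\theta\cot j\theta.$$

Let $z_j$ be the corresponding values of $z$, so that $z_{j+1}=\Phi(z_j)$. If $j_0\le j\le\pi/\theta-j_0$, then $\theta\le\pi/(2j_0)$ and $|\xi_j-1|\le\theta^2/2+1/j_0$. Also $0\le\varepsilon\le\theta^2/2$. Hence for each $\rho>0$ there is an integer $j_0=j_0(K,\rho)$ such that

$$\varepsilon\le\rho\quad\text{and}\quad|z_j|\le\rho\qquad\text{whenever } j_0\le j\le\pi/\theta-j_0. \tag{20}$$

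### C. The general step

We shall choose constants $L$ and $B$, in that order, and then take $\rho$ sufficiently small, with $B\rho\le1$. Suppose that

$$x_\pm=w-By^2\pm y,\qquad |w|\le\rho,\quad|y|\le\rho,\quad 0\le\varepsilon\le\rho. \tag{21}$$

Then $z=w-By^2$ satisfies $|z|\le2\rho$.

**Case-I: $\eta\ge L\rho$**

Bounded derivatives and Eq. 18 give $x'_s\le-a\eta+M_0\rho$ for a constant $M_0$. We choose $L=(1+M_0)/a$ and obtain

$$x'_\pm\le-\rho. \tag{22}$$

**Case-II: $\eta<L\rho$**

Write $x'_\pm=Z\pm Y$. The substitution $(y,\tau)\to(-y,-\tau)$ interchanges $x'_+$ and $x'_-$. Thus $Z$ is even and $Y$ is odd under it.

Consider $Z$ first. Since $\partial_yZ$ vanishes at $y=\tau=0$, setting $y=0$ changes $Z$ by $O(y^2+|\tau y|)$. The difference $Z|_{y=0}-\Phi(z)$ is even in $\tau$, and vanishes at $\tau=b=0$ for all $z$ and $\varepsilon$. Its derivatives in $z$ and $\varepsilon$ are therefore $O(\eta)$. At $z=\varepsilon=0$ it equals $-(A_++A_-)/2$. Consequently, with $M$ independent of $B$,

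$$Z\le\Phi(z)-a\eta+M(\rho\eta+|\tau y|+y^2). \tag{23}$$

Next, $Y$ vanishes at $y=\tau=0$. At the origin of all five variables, its first derivatives in $\tau$ and $y$ are as follows.

- $\partial_\tau Y=0$, because $A_\pm=O(\tau^2)$ when $b=0$.
- $\partial_yY=u$. Indeed, at $\tau=b=0$ we have $x'_\pm=\Phi(c_*/\bar c_\pm-1)$, and the argument equals $z\pm uy$ to first order.

Both derivatives are even in $(y,\tau)$. They therefore differ from these values by $O(|z|+\varepsilon+b+y^2+\tau^2)=O(\rho)$. Integrating along the segment from $(0,0)$ to $(y,\tau)$ gives

$$|Y-uy|=O(\rho)\,(|y|+|\tau|). \tag{24}$$

Since $u<1$ and $|\tau|<\sqrt{L\rho}$, we get $|Y|\le\rho$ for small $\rho$. We also get $Y^2\le u^2y^2+O(\rho)(y^2+\tau^2)$.

Finally, $\Phi(z)=\Phi(w)-(1+O(\rho))By^2$ and $M|\tau y|\le a\tau^2/2+M^2y^2/(2a)$. Combining these estimates,

$$Z+BY^2\le\Phi(w)-\Big[\frac a2-O(\rho)\Big]\eta-\Big[B(1-u^2)-M-\frac{M^2}{2a}-O(\rho)\Big]y^2.$$

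Here the $O(\rho)$ terms may depend on $B$. We choose $B$ so that $B(1-u^2)=1+M+M^2/(2a)$. For small $\rho$ both brackets are positive, and so

$$x'_\pm\le\Phi(w)-BY^2\pm Y,\qquad |Y|\le\rho. \tag{25}$$

### D. Iteration along the chain

Decrease $\rho$, if necessary, until $2\operatorname{artanh}\sqrt{L\rho}<h_0$. Take $j_0$ from Eq. 20 and set

$$\ell=2j_0+1,\qquad \theta=\frac{\pi}{m+\ell},\qquad \lambda=1-\gamma\cos\theta.$$

If the steps $k-1\to k$ and $k\to k+1$ both belong to Case-II, then Eq. 9 gives $|h_k|\le|H_k|+|H_{k-1}|<h_0$. Hence at most $m+1$ consecutive steps belong to Case-II.

We claim that every site has an admissible pair of the form of Eq. 21 with $w=z_j$. Here $j-j_0$ is the number of consecutive Case-II steps immediately before that site. Since $j\le j_0+m+1=\pi/\theta-j_0$, Eq. 20 always applies.

At site 1 we take $j=j_0$ and $y=0$. After a Case-I step, Eq. 22 and $-\rho\le z_{j_0}$ allow us to take $j=j_0$ and $y=0$ again. After a Case-II step, Eq. 25 allows us to replace $j$ by $j+1$ and $y$ by $Y$. The claim follows by induction.

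The pair obtained at site $n$ satisfies Eq. 8, so $\Lambda\ge\lambda$. **This proves Eq. 2.**

## V. RESULTS AND DISCUSSIONS

In Secs. V A–D all couplings equal $K$, except where we minimize over chains.

### A. Origin of the fast time scale

With frozen ends and no other field, $E_i\sigma_i=\frac\gamma2(\sigma_{i-1}+\sigma_{i+1})$. The sine transforms $\sum_i\sigma_i\sin\frac{\pi ji}{n+1}$, minus their means, are then eigenfunctions of $-\mathcal L$, with rates

$$1-\gamma\cos\frac{\pi j}{n+1},\qquad j=1,\dots,n. \tag{26}$$

For $n\le3$ these are the rates of Ref. 1. Eq. 26 with $j=1$ and Eq. 2 with $h_0=\infty$ together give, at fixed $K$,

$$\inf_{\{h_i\},\ |K_i|\le K}\Lambda=1-\gamma+\frac{\pi^2\gamma}{2n^2}+O(n^{-3}). \tag{27}$$

So the constant in Eq. 1 cannot be improved. Through order $n^{-2}$, the chain of Biswas and Bagchi is the slowest of all chains of its length.

The acceleration does not require opposite surfaces: Eq. 26 holds equally for parallel ends, and Eq. 2 holds for any surface. Nor is it restricted to one decay component. Every normalized autocorrelation function lies below that of the bulk polarization at all times $t>0$.

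The lower bounds also hold for Metropolis dynamics, whose flip rates are at least those of Eq. 4.

### B. Core and shell

Suppose that the field vanishes on $m\ge3$ consecutive sites, which we relabel $0,\dots,m-1$. Put $\vartheta=\pi/(m-1)$ and $f=\sum_{i=1}^{m-2}\sigma_i\sin i\vartheta$. Then

$$-\mathcal Lf=(1-\gamma\cos\vartheta)f-\tfrac\gamma2\sin\vartheta\,(\sigma_0+\sigma_{m-1}). \tag{28}$$

All spin covariances are nonnegative, because the spins form a Markov chain in which $\langle\sigma_k\mid\sigma_{k+1}\rangle$ has slope $\delta>0$. Taking the covariance of Eq. 28 with $f$ therefore gives $\Lambda\le1-\gamma\cos\vartheta$.

Now let every site have either $h_i=0$ or $|h_i|\ge h_0$, and let $m$ be the length of the longest field-free stretch. The upper bound and Eq. 2 give

$$\Lambda=1-\gamma+\frac{\pi^2\gamma}{2m^2}+O(m^{-3}). \tag{29}$$

The error depends only on $K$ and $h_0$. It is uniform in the total length and in the arrangement of the fields. Thus the continuum equation of Ref. 1, applied to the largest core alone, gives the slowest rate of the entire system.

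### C. Effect of disorder

Suppose only that $|h_i|\le\bar h\le1$ on the $m$ sites above. Eq. 28 then acquires an error of magnitude at most $m\bar h$. For a central site $i$,

$$\operatorname{Var}f\ge\langle(f-E_if)^2\rangle\ge\tfrac12\operatorname{sech}^2(2K+1).$$

Hence $\Lambda\le1-\gamma\cos\vartheta+O(m\bar h)$.

Let the fields be independent and identically distributed, with zero in the support of their distribution. Almost surely such stretches occur for every $m$ and every $\bar h>0$. With Eq. 1 this gives

$$\lim_{n\to\infty}\Lambda=1-\gamma\qquad\text{almost surely}. \tag{30}$$

This includes Gaussian fields of any mean and any positive variance.

For diluted disorder we also obtain the correction. Let $h_i=0$ with probability $\omega\in(0,1)$, and $|h_i|\ge h_0$ otherwise. By the Erdős–Rényi law for the longest run [15], $m/\ln n\to1/|\ln\omega|$ almost surely. Eq. 29 then yields

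$$\Lambda-(1-\gamma)\sim\frac{\pi^2\gamma\,\ln^2\omega}{2\ln^2n}\qquad\text{almost surely}. \tag{31}$$

### D. Origin of a slow time scale

A field can slow down a *given* finite chain, so Eq. 1 does not reflect a monotonicity in the field.

Freeze both ends at $-1$ and apply the field $2K/n$ to every mobile spin. The all-down and all-up states then have equal weight. In the all-down state each spin flips at a rate of at most $e^{-4K(1-1/n)}$. Using the indicator of that state in Eq. 5, together with Eq. 1, we find

$$\frac{2}{1+e^{4K}}\le\Lambda\le2n\,e^{-4K(1-1/n)}. \tag{32}$$

For fixed $n\ge3$ and low temperature, this is exponentially slower than the open field-free chain, whose rate is of order $e^{-2K}$ [5]. It is also exponentially slower than the diffusive rates of Eq. 26. In particular, $\ell$ cannot be chosen independently of temperature when $h_0=\infty$.

### E. Continuous orientations

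Let site $i$ now carry an orientation $o_i$ in any measurable space. Its single-site probability measure $\nu_i$ is arbitrary and includes the surface potential. Assume bounded pair energies $U_i$, in units of $k_BT$, with

$$|U_i(o,\tilde o)+U_i(o',\tilde o')-U_i(o,\tilde o')-U_i(o',\tilde o)|\le4K. \tag{33}$$

An example is $U_i=-K\,o_i\cdot o_{i+1}$ for unit vectors. Each orientation is resampled from its conditional distribution at rate one.

Then Eq. 1, and Eq. 2 with $m=n$, still hold. The reduction to two states is the standard extreme point argument of the localization method [16], and we claim no novelty for it.

Suppose that $\Lambda<\lambda$. There is then a bounded $f$ with

$$\langle f\rangle=0,\qquad \Big\langle\sum_i(f-\phi_i)^2-\lambda f^2\Big\rangle<0,$$

where $\phi_i=E_if$. Keep the functions $f$ and $\phi_i$ fixed. After multiplication by the partition function, the two conditions are linear in $\nu_1$. They read $\int F\,d\nu_1=0$ and $\int G\,d\nu_1<0$, for bounded functions $F$ and $G$.

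The measure $\nu_1$ is a mixture of point masses on $\{F=0\}$ and of the measures $|F(o')|\delta_o+F(o)\delta_{o'}$ with $F(o)>0>F(o')$. The latter have weight $d\nu_1(o)\,d\nu_1(o')/\int\max(F,0)\,d\nu_1$. Every component satisfies the first condition, so at least one satisfies both. We replace $\nu_1$ by that component, normalized, and repeat at each site.

What remains is an Ising chain with $|K_i|\le K$, by Eq. 33. A site reduced to one point counts as an uncoupled spin. Since $\phi_i$ does not depend on $o_i$, in this chain

$$D(f)\le\sum_i\langle(f-\phi_i)^2\rangle<\lambda\operatorname{Var}f.$$

This is impossible when $\lambda$ is the right side of Eq. 1, or of Eq. 2 with $m=n$.

The comparison here is with the Ising bulk, and it is optimal over the class defined by Eq. 33. For a particular model, such as isotropic vectors at high temperature, better bounds exist [12].

## VI. CONCLUSION

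We have studied the confined kinetic Ising chain with arbitrary surface fields. The faster-than-bulk component found by Biswas and Bagchi turns out to be one instance of a general law: every relaxation rate exceeds the slowest bulk rate, at every length and temperature.

The smallest possible excess is $\pi^2\gamma/2n^2$ to leading order, and their chain attains it. For a core in a strongly perturbed shell, the size of the core fixes the excess. The same bounds give the exact limiting rate of the random field chain whenever arbitrarily weak fields occur.

These results concern the slowest rate. They do not assert that the correlation function of each single spin lies below its bulk counterpart at all times, and we have not optimized $\ell$. Rings with arbitrary fields, and higher dimensions, are not covered by the present recursion.
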